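\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\newcommand{\kL}{\mathsf{L}}
\newcommand{\kU}{\mathsf{U}}
\newcommand{\kO}{\mathsf{O}}
\newcommand{\kS}{\mathsf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Cycle indices for orthogonal representations]{Cycle indices for representations in finite orthogonal groups of even characteristic}
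\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulman, Saxl and Tiep counted the elements of $O^{\pm}_{2n}(q)$, $q$ even, with a prescribed rational canonical form. We solve the same problem with the single element replaced by a representation of an arbitrary group, and with $\F_q$ replaced by any finite commutative local ring with residue field $\F_q$. Equivalently, for every subgroup of the general linear group we count the nondegenerate quadratic forms of each type that it fixes. The answer is a product over indecomposable summands, and the proportion of forms of plus type is always $1/2$ or $(1\pm q^{-j})/2$. Applications include a short proof of the theorem of Fulman, Saxl and Tiep, an explicit formula for pairs of commuting involutions, and a limit law over local rings.
\end{abstract}

\maketitle

\section{Introduction}

P\'olya's cycle index \cite{Po} enumerates permutations by cycle type. A permutation is an action of $\Z$, and the formula remains true for actions of any group $\Gamma$. For a homomorphism $\rho:\Gamma\to S_n$, let $m_X(\rho)$ be the number of orbits isomorphic to the transitive $\Gamma$-set $X$. A $\Gamma$-set $Y$ of size $n$ arises from exactly $n!/|\Aut Y|$ homomorphisms, and this gives the following classical identity (compare \cite{Wo}).

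\begin{theorem}
With $X$ running over the isomorphism classes of finite transitive $\Gamma$-sets,
\[ \sum_{n\ge 0}\frac{u^n}{n!}\sum_{\rho:\Gamma\to S_n}\prod_X x_X^{m_X(\rho)}=\prod_X\exp\left(\frac{x_Xu^{|X|}}{|\Aut X|}\right). \]
\end{theorem}

For the finite classical groups the case $\Gamma=\Z$ is well understood. Kung \cite{Ku} and Stong \cite{St} treated $GL_n(q)$, and Fulman \cite{F} treated the unitary groups and, in odd characteristic, the symplectic and orthogonal groups. Symplectic groups of even characteristic appear in \cite{FG}. The orthogonal groups of even characteristic were settled by Fulman, Saxl and Tiep \cite{FST}. Their main result \cite[Theorem 2.8]{FST} gives the sum and the difference of the proportions of elements of $O^+_{2n}(q)$ and $O^-_{2n}(q)$ that are unipotent of a given Jordan type. Its proof uses Weil characters and the classification of unipotent classes. See \cite{An} for a recent application.

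Less is known for other groups $\Gamma$. Homomorphisms from a finite group to $GL_n(q)$ are counted or estimated in \cite{CTY} and \cite{LSh}. Bate \cite{Ba} bounds the number of completely reducible homomorphisms to classical groups, assuming odd characteristic in the orthogonal case. In characteristic $2$, Nebe and Parker \cite{NP} compute the Witt group of invariant quadratic forms, and Pforte and Murray \cite{PM} classify the indecomposable symplectic modules of the Klein four-group with their quadratic forms. For a single matrix, de Seguins Pazzis \cite{dSP} decides which types of form it can fix. Over $\Z/2^k$ and $\Z_2$, the papers \cite{FLR} and \cite{LY} study the kernel or cokernel of $g-1$ for random orthogonal $g$. We know of no earlier exact count, by type, of the quadratic forms fixed by an arbitrary group in characteristic $2$.

This paper gives such a count. Let $R$ be a finite commutative local ring with residue field $\F_q$, $q$ even, and let $M=\bigoplus X^{m_X}$ be an $R$-free module for any group $\Gamma$, with the $X$ indecomposable. If $M$ is self-dual, Theorem \ref{main} states that the numbers $N^{\pm}(M)$ of invariant nondegenerate quadratic forms of type $\pm$ satisfy
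\[ N^{\pm}(M)=\tfrac12\,|\QC(M)|\ {\prod}'\pi_X(m_X)\ \Bigl(1\pm{\prod}'\theta_X(m_X)\Bigr). \]
Here $\QC(M)$ is the module of all invariant quadratic forms, $\pi_X(m)$ is an explicit $q$-product, and $\theta_X(m)$ is zero or a signed power of $q$. The factor $\theta_X$ is governed by an integer $d(X)$ and a number $\e(X)\in\{0,\pm1\}$, both computable by linear algebra. The main result of \cite{FST} is the case where $\Gamma=\Z$, $R=\F_q$ and $M$ is unipotent.

Classifying the invariant forms is not an option in this generality. The total $N^++N^-$ can still be found by reduction modulo the radical, a method that we take from Wall \cite{Wa} and Quebbemann, Scharlau and Schulte \cite{QSS}. The difference $N^+-N^-$ is harder, because in characteristic $2$ a form and its perturbation by a radical form may have different types. Our key step is to average the type over all such perturbations. We show that the average is multiplicative, and we evaluate it by applying Witt's reduction $W^\perp/W$ to all the perturbations at once.

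Section \ref{count} proves the main result, and Section \ref{odd} treats odd dimensions over $\F_q$. The cycle index is derived in Section \ref{cycle}. Section \ref{apps} computes the invariants for unipotent elements and for all modules of the Klein four-group. Section \ref{random} gives a limit law for random elements of $O^{\pm}_{2n}(R)$. Odd characteristic is not considered.

\section{Counting invariant quadratic forms}\label{count}

\subsection{Forms and the radical}
Throughout, $R$ is a finite commutative local ring with maximal ideal $\mm$ and residue field $F=\F_q$, where $q$ is even, and $\Gamma$ is any group. A \emph{module} is an $R\Gamma$-module that is free of finite rank over $R$. We put $M^*=\Hom_R(M,R)$ and $\bar M=M/\mm M$. \emph{All forms on modules are understood to be $R$-valued and $\Gamma$-invariant.} A bilinear form on $M\times N$ is identified with a homomorphism $M\to N^*$.

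Let $\QC(M)$ be the $R$-module of quadratic forms on $M$. A form $Q$ is \emph{nondegenerate} if its polar form $B_Q(v,w)=Q(v+w)-Q(v)-Q(w)$ is an isomorphism $M\to M^*$. Then $\rk M$ is even, and we let $\sgn Q=\pm1$ be the type of the reduction $\bar Q$ on $\bar M$. Let $N^{\pm}(M)$ be the number of nondegenerate $Q\in\QC(M)$ of type $\pm$.

The next lemma is standard and involves no group action.

\begin{lemma}\label{hensel}
If two nondegenerate quadratic forms $Q,Q'$ on $R^{2n}$ agree modulo $\mm$, then $Q'=Q\circ g$ for some $g\equiv1\pmod{\mm}$.
\end{lemma}

\begin{proof}
If $Q'-Q$ has coefficients in $\mm^i$, write it as $B_Q(v,xv)$ for a matrix $x$ over $\mm^i$. Then $Q(v+xv)=Q'(v)+Q(xv)$ agrees with $Q'$ modulo $\mm^{2i}$. Now iterate.
\end{proof}

So for $n\geq1$ there is one isometry class of each type on $R^{2n}$. We write $O^{\pm}_{2n}(R)$ for the isometry group of a representative $Q^{\pm}$. The lemma also shows that this group maps onto $O^{\pm}_{2n}(q)$. For a module $M$ of rank $2n$ put
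\[ p^{\pm}(M)=\frac{\#\{\rho:\Gamma\to O^{\pm}_{2n}(R)\ \text{affording a module isomorphic to }M\}}{|O^{\pm}_{2n}(R)|}, \]
with $p^+(0)=1$ and $p^-(0)=0$. Count the $R$-linear isomorphisms $f:M\to R^{2n}$ for which $Q^{\pm}\circ f$ is invariant, first according to this form and then according to the action transported by $f$. This gives
\begin{equation}\label{pN}
p^{\pm}(M)=N^{\pm}(M)/|\Aut M|.
\end{equation}

Modules are finite, so the Krull--Schmidt theorem holds. A homomorphism is \emph{radical} if none of its components between indecomposable summands is an isomorphism. We use the following standard facts \cite[Section V.7]{ARS}. The radical homomorphisms form an ideal in the category of modules, and this ideal is preserved by duality. Its part in $\End M$ is the Jacobson radical $\rad\End M$. The sum of an isomorphism and a radical homomorphism is an isomorphism.

Call a quadratic form radical if its polar form is radical, and let $\PC(M)\subseteq\QC(M)$ be the submodule of radical forms. The facts above give:
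\begin{enumerate}
\item[(P1)] If $f:N\to M$ is a homomorphism, $Q\in\QC(M)$, and either $f$ or $Q$ is radical, then $Q\circ f\in\PC(N)$.
\item[(P2)] If $b$ is a radical bilinear form on $M$, then $v\mapsto b(v,v)$ lies in $\PC(M)$.
\item[(P3)] A quadratic form on $M_1\oplus M_2$ is uniquely a sum $Q_1(v_1)+c(v_1,v_2)+Q_2(v_2)$ with $Q_i\in\QC(M_i)$ and $c$ bilinear. It is radical if and only if $Q_1$, $c$ and $Q_2$ are.
\end{enumerate}

\subsection{The mean type}
If $Q$ is nondegenerate, then so is every form in $Q+\PC(M)$. Define
\[ \beta(Q)=\frac1{|\PC(M)|}\sum_{P\in\PC(M)}\sgn(Q+P). \]
This depends only on the coset of $Q$, and it is preserved by isomorphisms of modules.

\begin{lemma}\label{mult}
If $Q_1$ and $Q_2$ are nondegenerate, then $\beta(Q_1\perp Q_2)=\beta(Q_1)\beta(Q_2)$.
\end{lemma}

\begin{proof}
By (P3), the coset of $Q_1\perp Q_2$ consists of the forms
\[ Q'=Q_1'(v_1)+c(v_1,v_2)+Q_2'(v_2), \]
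where $Q_i'\in Q_i+\PC(M_i)$ and $c$ is radical. Fix $Q_1'$ and $c$, and define $f:M_2\to M_1$ by $B_{Q_1'}(v_1,fv_2)=-c(v_1,v_2)$. Then $f$ is radical. The substitution $v_1\mapsto v_1+fv_2$ turns $Q'$ into $Q_1'\perp(Q_2'+P)$, where
\[ P(v_2)=Q_1'(fv_2)+c(fv_2,v_2). \]
The form $P$ is radical by (P1) and (P2), and it does not depend on $Q_2'$. So the mean of $\sgn Q'$ over $Q_2'$ is $\sgn(Q_1')\beta(Q_2)$. Now average over $Q_1'$ and $c$.
\end{proof}

Fix a nontrivial additive character $\psi$ of $F$. A nondegenerate quadratic form $Q$ on $F^{2k}$ has Gauss sum
\begin{equation}\label{gauss}
\sum_{v}\psi(Q(v))=q^k\sgn Q.
\end{equation}
Let
\[ Z(M)=\{v\in\bar M:\bar P(v)=0\text{ for all }P\in\PC(M)\}. \]
By (P1), this set is stable under $\End M$. The reductions $\bar P$ form an $F$-space, so the mean of $\psi(\bar P(v))$ is $1$ if $v\in Z(M)$ and $0$ otherwise. Hence
\begin{equation}\label{zero}
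\beta(Q)=q^{-\rk M/2}\sum_{v\in Z(M)}\psi(\bar Q(v)).
\end{equation}

A priori, $Z(M)$ is a complicated intersection of quadrics. We now show that the sum nevertheless collapses. Let $J$ be the image of $\rad\End M$ in $\End_F\bar M$. Call a subspace $W\subseteq\bar M$ \emph{null} for $Q$ if
\[ JW\subseteq W,\qquad W\subseteq Z(M),\qquad \bar Q(W)=0. \]
Orthogonal spaces are taken with respect to $B_{\bar Q}$.

\begin{prop}\label{eval}
Let $Q\in\QC(M)$ be nondegenerate, let $W$ be a maximal null subspace, and let $\dim W^\perp/W=2k$. Then the image $Z_W$ of $Z(M)\cap W^\perp$ in $W^\perp/W$ is an anisotropic subspace, and
\[ \beta(Q)=q^{-k},\quad 0,\quad\text{or}\quad -q^{1-k} \]
according as $\dim Z_W$ is $0$, $1$ or $2$.
\end{prop}

\begin{proof}
We work in $\bar M$, omit the bars on forms, and put $B=B_Q$. The $F$-space $J$ is closed under products and under adjoints with respect to $B$. Each radical form $P$ satisfies $B_P(v,w)=B(xv,w)$ for some $x\in J$.

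1) Let $W$ be any null subspace, with $\dim W^\perp/W=2k$. Then $JW^\perp\subseteq W^\perp$, and $B_P(W,W^\perp)=0$ for every radical $P$. So every $P$ descends to $W^\perp/W$. Moreover $W$ is totally singular for the nondegenerate form $Q+P$, and its orthogonal space for that form is again $W^\perp$. Therefore $Q+P$ has the same type on $W^\perp/W$ as on $\bar M$. Applying \eqref{gauss} on $W^\perp/W$ and averaging over $P$ gives
\begin{equation}\label{zeroW}
\beta(Q)=q^{-k}\sum_{v\in Z_W}\psi(Q(v)).
\end{equation}

2) Let $v\in Z(M)\cap W^\perp$. We claim that $W+Jv$ is null, and that $W+Fv+Jv$ is null if $Q(v)=0$. Both subspaces are $J$-stable. Take $a\in F$ and $x\in J$, and put $u=av+xv$. Then $u\in Z(M)\cap W^\perp$. The forms $w\mapsto B(xw,w)$ and $w\mapsto Q(xw)$ are reductions of radical forms, by (P2) and (P1), so they vanish at $v$. Hence $Q(u)=a^2Q(v)$. Adding an element of $W$ to $u$ changes neither $Q(u)$ nor any $P(u)$. This proves the claim.

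3) Suppose now that $W$ is maximal. By 2), $Jv\subseteq W$ for all $v\in Z(M)\cap W^\perp$. For two such vectors $v,v'$ we get $B_P(v,v')=B(xv,v')=0$, so $Z_W$ is a subspace. By 2) again, $Q$ has no nonzero singular vector in $Z_W$. Thus $\dim Z_W\le2$. If $Z_W$ is a line, the sum in \eqref{zeroW} is $0$, because squaring permutes $F$. If $Z_W$ is a plane, it is nondegenerate of minus type, and the sum is $-q$.
\end{proof}

For a module $X$, let $h_X(v,f)=f(v)$ be the hyperbolic form on $X\oplus X^*$. Call a subspace of its reduction \emph{split} if it is stable under the two projections $e_1,e_2$.

\begin{prop}\label{hyp}
Let $W$ be maximal among the split null subspaces for $h_X$, and put $d(X)=\rk X-\dim W$. Then $d(X)\ge0$ and $\beta(h_X)=q^{-d(X)}$. In particular $d(X)$ does not depend on $W$, and $d(X^*)=d(X)$.
\end{prop}

\begin{proof}
Since $W$ is totally singular, $d(X)\geq 0$. The space $W^\perp$ is split. If $v\in Z(X\oplus X^*)\cap W^\perp$, then $e_iv$ lies in the same set, and $h_X(e_iv)=0$. By step 2) of the last proof, $W+Fe_iv+Je_iv$ is null. It is split, since $e_1J+e_2J\subseteq J$. So $e_iv\in W$ for $i=1,2$. Thus $Z_W=0$, and \eqref{zeroW} gives the result.
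\end{proof}

{\it Remark:} The subspaces $W$ can be built one vector at a time. Since $J$ is nilpotent, a null subspace that can be enlarged can be enlarged by a vector of $\{v\in W^\perp:Jv\subseteq W\}$. The radical forms are additive on this space, so their common zeros are found by solving linear equations. It remains only to pick a singular vector among these zeros.

\smallskip

In examples the following shortcut is useful. Suppose that $Z(X)$ and $Z(X^*)$ annihilate each other. As $Z(X)$ is stable under $\End X$, (P3) gives $Z(X\oplus X^*)=Z(X)\times Z(X^*)$, and $h_X$ vanishes on this set. So \eqref{zero} yields
\begin{equation}\label{short}
q^{d(X)}=\frac{q^{\rk X}}{|Z(X)|\,|Z(X^*)|}.
\end{equation}

\subsection{Indecomposable modules}\label{indec}
Let $X$ be indecomposable. Then $D=D_X=\End X/\rad\End X$ is a finite division ring, hence a field. It contains $F$, and we write $r=r_X$ for its order.

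Suppose that $X\cong X^*$. The bilinear forms on $X$, modulo the radical ones, form a nontrivial $2$-group on which transposition acts with order at most $2$. So there is a nondegenerate form $b_0$ that differs from its transpose by a radical form. Every bilinear form on $X$ is $b(v,w)=b_0(v,aw)$ for a unique $a\in\End X$. We call the image $[b]$ of $a$ in $D$ the \emph{residue} of $b$. Taking adjoints with respect to $b_0$ induces an automorphism $\sigma$ of $D$ over $F$. It does not depend on $b_0$, since $D$ is commutative. Writing $\bar a$ for the image of $a$ in $D$, we have
\[ [b(a\,\cdot,a'\,\cdot)]=\sigma(\bar a)[b]\bar a',\qquad [b^{T}]=\sigma([b]). \]
In particular $\sigma^2=1$.

Let $\Lambda=\{[B_Q]:Q\in\QC(X)\}$. This is an additive subgroup of the fixed field $D^\sigma$. It contains every $a+\sigma(a)$, as one sees from the forms $b(v,v)$. It is also stable under multiplication by every $\sigma(a)a$. If $\sigma\ne1$, it follows that $\Lambda=D^\sigma$. If $\sigma=1$, then $\Lambda$ is $0$ or $D$, because every element of $D$ is a square. So each indecomposable $X$ is of exactly one of four \emph{kinds}:
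\begin{itemize}
\item[$\kL$:] $X\not\cong X^*$.
\item[$\kU$:] $X\cong X^*$ and $\sigma\ne1$.
\item[$\kO$:] $X\cong X^*$, $\sigma=1$, and $X$ has a nondegenerate quadratic form.
\item[$\kS$:] $X\cong X^*$, $\sigma=1$, and $X$ has no nondegenerate quadratic form.
\end{itemize}
In kinds $\kU$ and $\kO$ we fix a form $Q_X$ with $[B_{Q_X}]=1$.

Now let $M\cong\bigoplus_XX^{m_X}$ be self-dual, so that $m_X=m_{X^*}$. Choose one representative from each set $\{X,X^*\}$. A primed sum or product will run over these representatives. Write $M=\bigoplus'M_X$, where, with $m=m_X$, we put $M_X=X^m\oplus(X^m)^*$ in kind $\kL$ and $M_X=X^m$ in the other kinds.

A symmetric bilinear form $B$ on $M$ has one $m\times m$ \emph{residue matrix} over $D_X$ for each representative $X$. If $X$ is self-dual, its entries are the residues of the components of $B$ on $X^m$, and it is $\sigma$-hermitian. In kind $\kL$, write $B(v,f)=f(av)$ for $v\in X^m$ and $f\in(X^m)^*$, and take the image of $a\in\End X^m$ modulo the radical. Apart from the transpose of this last block, all other components of $B$ are maps between non-isomorphic indecomposables, and so are radical. Hence $B$ is radical exactly when its residue matrices vanish, and nondegenerate exactly when they are nonsingular. Together with (P3) and the description of $\Lambda$, this proves the next lemma.

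\begin{lemma}\label{res}
Sending $Q$ to the residue matrices of $B_Q$ identifies $\QC(M)/\PC(M)$ with a direct product of groups of $m_X\times m_X$ matrices over $D_X$. The factor for $X$ consists of all matrices in kind $\kL$, the hermitian ones in kind $\kU$, the symmetric ones in kind $\kO$, and the alternating ones in kind $\kS$.
\end{lemma}

Let $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Over a finite field of even order, a nonsingular alternating matrix is congruent to a block sum of copies of $H$. A nonsingular hermitian matrix (with $\sigma\neq 1$) is congruent to the identity, and so is a nonsingular symmetric matrix that is not alternating \cite{Al}, \cite{Mac}.

\begin{lemma}\label{values}
Let $X$ be indecomposable and $d=d(X)$.
\begin{enumerate}
\item In kinds $\kU$ and $\kO$ there is $\e=\e(X)\in\{0,\pm1\}$ such that $\beta(Q)=\e q^{-d/2}$ for every nondegenerate $Q\in\QC(X)$. In kind $\kU$, $\e\ne0$. If $\e\neq0$, then $d$ is even.
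\item Let $Q$ be a nondegenerate form on $M_X$, and let $m=m_X$. Then $\beta(Q)=q^{-dm}$ in kind $\kL$, and $\beta(Q)=q^{-dm/2}$ if $\sigma=1$ and the residue matrix is alternating. In all other cases $\beta(Q)=\e^mq^{-dm/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In kind $\kL$, the coset of $Q$ contains a form $(v,f)\mapsto f(av)$ with $a$ invertible. This form is isomorphic to the orthogonal sum of $m$ copies of $h_X$, so Lemma \ref{mult} and Proposition \ref{hyp} apply.

Let $X$ be self-dual. Every element of $GL_m(D)$ lifts to an automorphism of $X^m$, so forms with congruent residue matrices have the same $\beta$. The form $(v,w)\mapsto b_0(v,w)$ on $X^2$ is isomorphic to $h_X$ and has residue matrix $H$. In kinds $\kU$ and $\kO$, the sum of $m$ copies of $Q_X$ has residue matrix $I_m$. By Lemma \ref{mult}, a matrix congruent to a sum of $m/2$ copies of $H$ gives $\beta=q^{-dm/2}$, and a matrix congruent to $I_m$ gives $\beta=\beta(Q_X)^m$.

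In kind $\kU$, the matrices $I_2$ and $H$ are congruent, so $\beta(Q_X)^2=q^{-d}$. In kind $\kO$, the matrices $I_3$ and $I_1\oplus H$ are congruent, so $\beta(Q_X)^3=\beta(Q_X)q^{-d}$. Thus $\beta(Q_X)=\e q^{-d/2}$ with $\e$ as stated. If $\e\ne0$, then $d/2$ is an integer by Proposition \ref{eval}. Both parts follow.
\end{proof}

\subsection{Main result}
For an indecomposable $X$ with invariants $r$, $d$, $\e$ and for $m\geq1$, define $\pi_X(m)$ and $\theta_X(m)$ by the following table. Put $\pi_X(0)=\theta_X(0)=1$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\text{kind}&\pi_X(m)&\theta_X(m)\\ \hline
\kL&\prod_{i=1}^{m}(1-r^{-i})&q^{-dm}\\
\kU&\prod_{i=1}^{m}(1+(-\sqrt r)^{-i})&\e^mq^{-dm/2}\\
\kO,\ \e\ne0&\prod_{i=1}^{\lceil m/2\rceil}(1-r^{1-2i})&\e^mq^{-dm/2}\\
\kO,\ \e=0,\ m\text{ even}&\prod_{i=1}^{m/2}(1-r^{1-2i})&r^{-m}q^{-dm/2}\\
\kO,\ \e=0,\ m\text{ odd}&\prod_{i=1}^{(m+1)/2}(1-r^{1-2i})&0\\
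\kS,\ m\text{ even}&\prod_{i=1}^{m/2}(1-r^{1-2i})&q^{-dm/2}\\
\kS,\ m\text{ odd}&0&0
\end{array}
\]
The numbers $\pi_X(m)$ are the classical proportions of nonsingular matrices among all, hermitian, symmetric and alternating $m\times m$ matrices over $\F_r$ (see \cite{Mac} for the last two).

\begin{theorem}\label{main}
Let $\Gamma$ be any group, let $R$ be any finite commutative local ring with residue field of even order $q$, and let $M\cong\bigoplus_XX^{m_X}$ be a module. If $M\not\cong M^*$, then $N^+(M)=N^-(M)=0$. If $M\cong M^*$, the following hold.
\begin{enumerate}
\item $\displaystyle N^+(M)+N^-(M)=|\QC(M)|\ {\prod_X}'\,\pi_X(m_X)$.
\item $\displaystyle N^+(M)-N^-(M)=|\QC(M)|\ {\prod_X}'\,\pi_X(m_X)\,\theta_X(m_X)$.
\end{enumerate}
Dividing by $|\Aut M|$ gives $p^+(M)+p^-(M)$ and $p^+(M)-p^-(M)$.
\end{theorem}

\begin{proof}
A nondegenerate form gives an isomorphism $M\cong M^*$, so assume that $M$ is self-dual. By Lemma \ref{res}, the residue matrices of a uniformly random $Q\in\QC(M)$ are independent and uniform in their respective groups. The form is nondegenerate when they are all nonsingular. This proves part 1.

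For part 2 we may assume that $N^++N^-\neq0$. The ratio $(N^+-N^-)/(N^++N^-)$ is the mean of $\beta$ over the nondegenerate cosets of $\PC(M)$. Each such coset contains an orthogonal sum of nondegenerate forms on the $M_X$. By Lemmas \ref{mult} and \ref{res}, the mean is therefore the product of the corresponding means for the $M_X$.

In kinds $\kL$, $\kU$ and $\kS$, and in kind $\kO$ with $m$ odd, Lemma \ref{values} shows that $\beta$ is constant and equal to $\theta_X(m)$. Consider kind $\kO$ with $m$ even. The proportion of nonsingular matrices is the same among the $r^{m(m+1)/2}$ symmetric matrices as among the $r^{m(m-1)/2}$ alternating ones. So a fraction $r^{-m}$ of the nonsingular symmetric matrices are alternating, and the mean is
\[ \bigl(r^{-m}+(1-r^{-m})\e^m\bigr)q^{-dm/2}=\theta_X(m). \]
This proves part 2. The last assertion is \eqref{pN}.
\end{proof}

Each $\theta_X(m)$ is zero or an integral power of $q$ up to sign. Taking $\Gamma$ to be a group of matrices, we obtain the following.

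\begin{cor}\label{prop}
Let $\Gamma$ be any subgroup of $GL_{2n}(R)$ that fixes a nondegenerate quadratic form. Among the nondegenerate forms fixed by $\Gamma$, the proportion of plus type is $1/2$ or $(1\pm q^{-j})/2$ for some integer $j\ge0$. All these forms have the same type if and only if every indecomposable summand $X$ of $R^{2n}$ has $d(X)=0$, and none is of kind $\kO$ with $\e(X)=0$.
\end{cor}

{\it Remark:} Let $\Gamma$ be finite and $R=F$. By \cite{NP}, the equivariant Witt class of a form on $M$ is determined by its type, the composition factors of $M$, and the parities of the ranks of $g-1$ for $g\in\Gamma$. Only the type depends on the form. So Theorem \ref{main} gives the number of forms on $M$ in every Witt class.

\section{Orthogonal groups in odd dimensions}\label{odd}

In this section $R=F$. For a single element of $O_{2n+1}(q)$, the radical of the polar form splits off the natural module \cite[Lemma 3.1]{FST}. This fails for larger groups. Let the Klein four-group act on $F^3$ by $x_1\mapsto x_1+x_0$ and $x_2\mapsto x_2+x_0$. The module is indecomposable, and its quadratic forms are
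\[ a(x_1^2+x_0x_1)+b(x_2^2+x_0x_2)+cx_0^2. \]
Such a form is nonsingular when $ab(a+b)\ne0$, which happens in $q(q-1)(q-2)$ cases. The factor $q-2$ shows that no product like that of Theorem \ref{main} can hold here. A product formula returns once the radical is specified.

Let $U$ be a module of dimension $2n+1$, let $v\ne0$ be a fixed vector, and put $M=U/Fv\cong\bigoplus X^{m_X}$. Let $\QC(U,v)$ be the set of $Q\in\QC(U)$ with $Q(v)=1$ and $B_Q(v,U)=0$. Let $N(U,v)$ be the number of these for which $B_Q$ is nondegenerate on $M$. As in \eqref{pN}, exactly
\[ |O_{2n+1}(q)|\,N(U,v)/|\Aut(U,v)| \]
homomorphisms $\Gamma\to O_{2n+1}(q)$ afford the pair $(U,v)$, where $v$ corresponds to the radical vector of norm $1$.

\begin{theorem}
We have $N(U,v)\ne0$ if and only if $M\cong M^*$ and there is $Q_0\in\QC(U,v)$ with the following property: for each $X$ of kind $\kS$ with $m_X$ odd, the residue matrix of $B_{Q_0}$ at $X$ has a nonzero diagonal entry. In that case every $Q_0\in\QC(U,v)$ has this property, and
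\[ N(U,v)=|\QC(M)|\ {\prod_X}'\,\pi_X(\tilde m_X), \]
where $\tilde m_X=2\lfloor m_X/2\rfloor$ in kind $\kS$ and $\tilde m_X=m_X$ in the other kinds.
\end{theorem}

\begin{proof}
We may assume that $M\cong M^*$ and that some $Q_0\in\QC(U,v)$ exists. Then $\QC(U,v)=Q_0+\QC(M)$. By Lemma \ref{res}, the residue matrices of a random member of this coset are independent. In kinds $\kL$, $\kU$ and $\kO$ they are distributed as before. In kind $\kS$ the matrix is uniform among the symmetric matrices whose diagonal $\delta$ is that given by $Q_0$.

If $\delta=0$, such a matrix is nonsingular with probability $\pi_X(m)$, which is zero for odd $m$. Under congruence, $GL_m(D)$ acts on diagonals by the Frobenius twist of its natural action, and so is transitive on the nonzero ones. Hence for $\delta\ne0$ the probability is the number of nonsingular, nonalternating symmetric matrices divided by $(r^m-1)r^{m(m-1)/2}$. By the proportions in the table, this equals $\prod_{i=1}^{\lfloor m/2\rfloor}(1-r^{1-2i})$ for both parities of $m$.
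\end{proof}

\section{Cycle index}\label{cycle}

We return to general $R$. Call $M$ \emph{admissible} if it is self-dual and its summands of kind $\kS$ have even multiplicity. By Theorem \ref{main}, these are exactly the modules with a nondegenerate quadratic form. Put
\[ \kappa_X=\frac{|\QC(X)|}{|\Hom(X,X^*)|^{1/2}},\qquad
c_X(m)=\begin{cases}\prod_{i=1}^m(1-r^{-i})&\text{in kind }\kL,\\ \prod_{i=1}^m(1-(-\sqrt r)^{-i})&\text{in kind }\kU,\\ \prod_{i=1}^{\lfloor m/2\rfloor}(1-r^{-2i})&\text{in kinds }\kO,\kS.\end{cases} \]
For admissible $M$ define
\[ w(M)=\frac{\prod_X\kappa_X^{m_X}}{|\End M|^{1/2}\ \prod'_Xc_X(m_X)},\qquad \theta(M)={\prod_X}'\,\theta_X(m_X), \]
and for other $M$ put $w(M)=\theta(M)=0$.

Let $x_X$ be variables indexed by the indecomposable modules, and write $x^M=\prod_Xx_X^{m_X}$. Let $M_\rho$ be the module afforded by $\rho$. The cycle indices of $\Gamma$ are the formal series
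\[ \IC^{\pm}=\sum_n\frac{u^{2n}}{|O^{\pm}_{2n}(R)|}\sum_{\rho:\Gamma\to O^{\pm}_{2n}(R)}x^{M_\rho}, \]
where the term $n=0$ is $1$ in $\IC^+$ and $0$ in $\IC^-$.

\begin{theorem}\label{index}
Summing over isomorphism classes of modules, we have
\[ \IC^++\IC^-=\sum_Mw(M)\,x^Mu^{\rk M},\qquad \IC^+-\IC^-=\sum_Mw(M)\theta(M)\,x^Mu^{\rk M}. \]
Suppose that the indecomposable modules are partitioned into families closed under duality, with no nonzero homomorphisms between different families. Then each series is the product, over the families, of its subseries supported on one family.
\end{theorem}

\begin{proof}
Let $M$ be admissible. We have
\[ |\Aut M|=|\End M|\prod_X\prod_{i=1}^{m_X}(1-r_X^{-i}), \]
so Theorem \ref{main} gives
\begin{equation}\label{psum}
p^+(M)+p^-(M)=\frac{|\QC(M)|}{|\End M|\ \prod'_Xc_X(m_X)}.
\end{equation}
Write $M=X_1\oplus\cdots\oplus X_l$ with the $X_i$ indecomposable. By (P3) and self-duality,
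\begin{align}
|\QC(M)|&=\prod_i|\QC(X_i)|\ \prod_{i<j}|\Hom(X_i,X_j^*)|,\label{Qsize}\\
|\End M|&=\prod_i|\Hom(X_i,X_i^*)|\ \prod_{i<j}|\Hom(X_i,X_j^*)|^2.\notag
\end{align}
Hence \eqref{psum} equals $w(M)$, and $p^+(M)-p^-(M)=w(M)\theta(M)$. Finally, $w$ and $\theta$ are multiplicative on direct sums of modules from different families.
\end{proof}

For $\Gamma=\Z=\langle z\rangle$, primary decomposition gives such families, indexed by the pairs $\{\phi,\phi^*\}$ of mutually reciprocal irreducible polynomials over $F$. When $R=F$ this is the factorization in \cite[Theorem 4.1]{FST}.

{\it Remark:} For $R=F$, let $\Omega^{\pm}_{2n}(q)$ be the subgroup of elements whose fixed space has even dimension. Whether $\rho$ maps into this subgroup depends only on $M_\rho$. So restricting the sums to such modules counts the homomorphisms into $\Omega^{\pm}_{2n}(q)$.

\section{Enumerative applications}\label{apps}

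In this section $R=F$.

\subsection{Example 1: Unipotent elements}
Let $\Gamma=\langle z\rangle\cong\Z$, and put $E=F[z,z^{-1}]$ and $t=z+1$. The unipotent Jordan block of size $a$ is $X_a=E/t^aE$. It is self-dual, with $D=F$.

\begin{lemma}\label{jordan}
We have $\dim\QC(X_a)=\lfloor a/2\rfloor+1$. If $a$ is odd, then $X_a$ is of kind $\kS$ and $d=1$. If $a$ is even, then $X_a$ is of kind $\kO$ and $d=\e=0$.
\end{lemma}

\begin{proof}
In this proof a bar denotes the involution $z\mapsto z^{-1}$. Put $\Tr f=f+\bar f$ and $s=t\bar t=z+z^{-1}$. An invariant quadratic form $Q$ on $E$ is given by arbitrary values of $Q(1)$ and of $B_Q(1,z^i)$ for $i\ge1$. The elements $1$ and $z^i+z^{-i}$ form a basis of $F[s]$. So the invariant forms are $Q_\ell(f)=\ell(f\bar f)$, with $\ell$ a linear functional on $F[s]$. The polar form of $Q_\ell$ is $(f,g)\mapsto\ell(\Tr(f\bar g))$.

We have $E=F[s]\oplus F[s]t$, $t^2E=sE$, $\Tr1=0$ and $\Tr t=s$. Hence $\Tr(t^iE)=s^{\lfloor i/2\rfloor+1}F[s]$. Put $k=\lfloor a/2\rfloor$. Since $a\geq k+1$, the form $Q_\ell$ descends to $X_a$ exactly when $\ell$ kills $s^{k+1}F[s]$. It is then nondegenerate exactly when $\ell(\Tr(t^{a-1}E))\ne0$, that is, when $a=2k$ and $\ell(s^k)\ne0$. This gives the dimension and the kind.

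The radical forms are those for which $\ell$ kills $s^{\lceil a/2\rceil}F[s]$. If $f=t^ig$, then $f\bar f\equiv g(1)^2s^i\pmod{s^{i+1}}$. So $Z(X_a)=t^{\lceil a/2\rceil}X_a$, which has dimension $k$. It annihilates $Z(X_a^*)=t^{\lceil a/2\rceil}X_a^*$, and \eqref{short} gives $d=a-2k$. For $a=2k$ we have $Q_\ell(t^kg)=\ell(s^k)g(1)^2$. So the sum in \eqref{zero} vanishes for nondegenerate $Q_\ell$, and $\e=0$.
\end{proof}

Let $\lambda$ be a partition with $l$ parts, of which $o$ are odd, and let $m_a$ be the number of parts equal to $a$. Put $n(\lambda)=\sum_{i<j}\min(\lambda_i,\lambda_j)$ and $M=\bigoplus_iX_{\lambda_i}$. By \eqref{Qsize},
\[ \dim\QC(M)=\frac{|\lambda|-o}2+l+n(\lambda),\qquad \dim\End M=|\lambda|+2n(\lambda). \]
If the odd parts have even multiplicity, \eqref{psum} gives
\[ p^+(M)+p^-(M)=\frac{q^{\,l-n(\lambda)-|\lambda|/2-o/2}}{\prod_a\prod_{i=1}^{\lfloor m_a/2\rfloor}(1-q^{-2i})}. \]
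Also $\theta(M)=0$ unless every $m_a$ is even, in which case $\theta(M)=q^{-o/2}q^{-(l-o)}$ and
\[ p^+(M)-p^-(M)=\frac{q^{-n(\lambda)-|\lambda|/2}}{\prod_a\prod_{i=1}^{m_a/2}(1-q^{-2i})}. \]
These are the two parts of \cite[Theorem 2.8]{FST}.

\subsection{Example 2: Commuting involutions}
Let $\Gamma=\langle g_1,g_2\rangle$ be the Klein four-group. Its indecomposable modules are listed in \cite[Theorem 4.3.3]{Be}. Apart from $F$ and $F\Gamma$, they have the form $T\oplus S$ with $g_i(t,s)=(t,s+\alpha_it)$, as follows.
\begin{itemize}
\item For $k\ge1$, the module $A_k$ and its dual. In $A_k$, the spaces $T$ and $S$ consist of the polynomials in $x$ of degree less than $k$ and at most $k$ respectively, $\alpha_1=1$, and $\alpha_2=x$.
\item For $a\geq 1$ and $\phi$ monic irreducible of degree $e$, the module $C(\phi,a)$. Here $T=S=F[x]/(\phi^a)$, $\alpha_1=1$, and $\alpha_2=x$.
\item The module $C(\infty,a)$, obtained from $C(x,a)$ by interchanging $g_1$ and $g_2$.
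\end{itemize}
Call $\phi$ \emph{special} if it is $x$, $x+1$ or $\infty$, and \emph{general} otherwise. The field $D_X$ has order $q^e$ for $C(\phi,a)$ with $\phi$ general, and order $q$ in all other cases. The next theorem makes Theorem \ref{index} explicit for this group. It requires no classification of the forms themselves, for which see \cite{PM}.

\begin{theorem}\label{klein}
The invariants of the indecomposable modules are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c}
X&\text{kind}&\dim\QC(X)&d&\e\\ \hline
F&\kS&1&1&\\
F\Gamma&\kO&4&2&1\\
A_k,\ A_k^*&\kL&\binom{k+2}2&k+1&\\
C(\phi,a),\ \phi\text{ general},\ a\text{ odd}&\kS&\binom{ea+1}2+e(a-1)/2&e(a-1)&\\
C(\phi,a),\ \phi\text{ general},\ a\text{ even}&\kO&\binom{ea+1}2+ea/2&e(a-2)&0\\
C(\phi,a),\ \phi\text{ special},\ a\text{ odd}&\kO&\binom{a+1}2+(a+1)/2&a-1&0\\
C(\phi,a),\ \phi\text{ special},\ a\text{ even}&\kS&\binom{a+1}2+a/2&a&
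\end{array}
\]
In particular $p^+(M)\ge p^-(M)$ for every module $M$ of the Klein four-group.
\end{theorem}

\begin{proof}
1) The trivial module is covered by Lemma \ref{jordan}. On $F\Gamma$, a basis of $\QC$ consists of $\sum_\gamma v_\gamma^2$ and the three forms $N_g=\sum_{\{\gamma,\gamma g\}}v_\gamma v_{\gamma g}$ with $g\ne1$. The polar form of $\sum c_gN_g$ is given by multiplication by $\sum c_gg$, so it is nondegenerate exactly when $\sum c_g\ne0$. Thus $Z(F\Gamma)$ is defined by $\sum v_\gamma=0$ and the equality of the three values $N_g(v)$. When $\sum v_\gamma=0$ we have
\[ N_{g_1}+N_{g_2}=(v_1+v_{g_1g_2})(v_{g_1}+v_{g_2})=(v_1+v_{g_1g_2})^2, \]
and similarly for the other pairs. So $Z(F\Gamma)$ is the line of constant vectors, on which all the forms vanish. By \eqref{zero}, $\beta=q^{-1}$, whence $\e=1$ and $d=2$.

2) In the remaining cases $X=T\oplus S$ with $S=\alpha_1T+\alpha_2T$. Consider an arbitrary quadratic function $P(t)+c(t,s)+P'(s)$. It is invariant if and only if $P'$ is additive and
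\begin{equation}\label{inv}
c(t,\alpha_it)=P'(\alpha_it)\qquad(t\in T,\ i=1,2).
\end{equation}
These conditions force each $c(t,\alpha_it')$ to be symmetric in $t,t'$. The forms $P(t)$ are all invariant and radical, so $Z(X)\subseteq S$. Likewise $Z(X^*)$ consists of fixed vectors, and these annihilate $S$. Hence \eqref{short} applies.

3) For $A_k$, the two symmetries say that $c(x^i,x^j)$ depends only on $i+j$. So $c(t,s)=\ell(ts)$ for a linear functional $\ell$, and \eqref{inv} becomes
\[ \ell(x^{2i})=P'(x^i),\qquad \ell(x^{2i+1})=P'(x^{i+1})\qquad(0\le i<k). \]
Thus $P'$ is an arbitrary additive form, and it determines $\ell$. This gives $\dim\QC(A_k)=\binom{k+1}2+k+1$ and $Z(A_k)=0$.

For $A_k^*$, take bases $t_0,\dots,t_k$ and $s_0,\dots,s_{k-1}$ with $\alpha_1t_i=s_i$ and $\alpha_2t_i=s_{i-1}$, where $s_{-1}=s_k=0$. The symmetries make $(c(t_i,s_j))_{0\le i,j\le k}$ a Hankel matrix whose first row and last column vanish. So $c=0$ and $P'=0$. Hence $\dim\QC(A_k^*)=\binom{k+2}2$, and $Z(A_k^*)=S$ has dimension $k$. Now \eqref{short} gives $d=k+1$.

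4) Let $X=C(\phi,a)$. By symmetry we may assume that $\phi\ne\infty$. Write $E=F[x]/(\phi^a)$ as $D[y]/(y^a)$, where $x=\xi+y$ and $\xi\in D$ is a root of $\phi$. The socle of $E$ is $\Sigma=Dy^{a-1}$. For an $F$-linear functional $\ell$ with $\ell(\Sigma)\ne0$, the bilinear form $\ell(ts'+st')$ on $X$ is invariant and nondegenerate, and $E$ acts by self-adjoint maps. So $X$ is self-dual and $\sigma=1$.

The symmetries in 2) give $c(t,s)=\ell(ts)$ for some $\ell$. By \eqref{inv}, the quadratic forms on $X$ are $P(t)+\ell(ts+s^2)$, where $\ell$ vanishes on
\[ K=\{(x+x^2)f^2:f\in E\}=(\mu+y+y^2)D[y^2],\qquad \mu=\xi+\xi^2. \]
Such a form is nondegenerate exactly when $\ell(\Sigma)\ne0$. Note that $\mu=0$ exactly when $\phi$ is special. The orders in $y$ of the nonzero elements of $K$ are the even numbers below $a$ if $\mu\ne0$, and the odd numbers below $a$ if $\mu=0$. This gives $\dim\QC(X)$ and decides whether $\Sigma\subseteq K$, and so gives the kind.

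Next, $Z(X)=\{s:s^2\in K+\Sigma\}$. Compare the terms of odd degree in
\[ s^2=(\mu+y^2)f+yf+by^{a-1},\qquad f\in D[y^2],\ b\in D. \]
If $a$ is odd, they give $yf=0$, and the condition is $s^2\in\Sigma$. If $a$ is even, they give $f=by^{a-2}$, and the condition is $s^2\in\mu Dy^{a-2}$. So $Z(X)=y^jE$, where $j=(a-1)/2$ for odd $a$, while for even $a$ we have $j=a/2-1$ if $\mu\ne0$ and $j=a/2$ if $\mu=0$. By \eqref{short}, $d=2ej$.

In both cases of kind $\kO$, the description just given shows that $\Sigma\subseteq K+\{s^2:s\in Z(X)\}$. So a nondegenerate form restricts to a nonzero additive form $\ell(s^2)$ on $Z(X)$. The sum in \eqref{zero} vanishes, and $\e=0$.

No module has $\e=-1$, and the last assertion follows.
\end{proof}

Thus $d(X)$, which is $0$ or $1$ for a Jordan block, is already unbounded for the Klein four-group.

\subsection{Example 3: An excess of minus type}
The inequality $p^+\ge p^-$ holds for unipotent elements (compare \cite[Corollary 2.7]{FST}) and for the Klein four-group. It does not hold for all $2$-groups. Let $q\ge4$, let a bar denote conjugation in $\F_{q^2}$, and let the additive group $\Gamma=\F_{q^2}$ act on $X=F\oplus\F_{q^2}\oplus F$ by
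\[ t\cdot(x,z,y)=(x,\ z+tx,\ y+\bar tz+t\bar z+t\bar tx). \]
This action fixes the form $Q=xy+z\bar z$, which has minus type.

Let $ay^2+y\,\ell(x,z)+P(x,z)$ be any invariant form. Comparing the coefficients of $y$ shows that $\ell=cx$, and setting $x=0$ then shows that $a=0$. After subtracting $cQ$, we are left with a form $P'(x,z)$ for which $P'(1,z)$ is constant. Since $q>2$, it is a multiple of $x^2$. So the nondegenerate forms are $cQ+bx^2$ with $c\ne0$, and all have minus type. The fixed space of $X$ is a line, so $X$ is indecomposable with $D=F$. It is therefore of kind $\kO$, with $d=0$ and $\e=-1$. By Theorem \ref{main}, every nondegenerate form on $X^m$ has type $(-1)^m$.

\section{Random modules}\label{random}

Let $R$ be general again and let $\Gamma=\langle z\rangle\cong\Z$. Call a module \emph{unipotent} if $z-1$ is nilpotent on it. For $g\in O^{\pm}_{2n}(R)$, the module $R^{2n}$ is the direct sum of a unipotent module $M_1(g)$ and a module on which $g-1$ is invertible. When $R=F$, the limit law of $M_1(g)$ is the measure on partitions in \cite[Theorem 6.2(2)]{FST}. The next theorem extends it to all $R$, including $\Z/2^k$. Note that $M_1(g)$ determines the kernel and cokernel of every power of $g-1$.

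\begin{theorem}
Fix a sign $\pm$, and let $g$ be uniformly distributed in $O^{\pm}_{2n}(R)$. For every unipotent module $M$,
\[ \lim_{n\to\infty}\mathbb{P}\bigl(M_1(g)\cong M\bigr)=\frac{w(M)}2\prod_{i\ge1}(1-q^{1-2i}). \]
These limits form a probability measure on the isomorphism classes of unipotent modules.
\end{theorem}

\begin{proof}
Let $a_j$ and $b_j$ be the sum and the difference of the proportions of elements $g$ of $O^+_{2j}(R)$ and of $O^-_{2j}(R)$ with $g-1$ invertible. If $M$ has odd rank, both sides vanish. If $\rk M=2k\le 2n$, the factorization in Theorem \ref{index} gives
\[ \mathbb{P}\bigl(M_1(g)\cong M\bigr)=\tfrac12\,w(M)\bigl(a_{n-k}\pm\theta(M)\,b_{n-k}\bigr). \]
Reduction modulo $\mm$ maps $O^{\pm}_{2j}(R)$ onto $O^{\pm}_{2j}(q)$, so $a_j$ and $b_j$ are the same for $R$ as for $F$. By a formula of Rudvalis and Shinoda (see \cite[Theorem 5.1]{FST}),
\[ a_j=\sum_{i=0}^j\frac{(-q)^i}{(q^2-1)\cdots(q^{2i}-1)},\qquad b_j=\frac{(-1)^j}{(q^2-1)\cdots(q^{2j}-1)}. \]
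Thus $b_j\to0$, and $a_j\to\prod_{i\ge1}(1-q^{1-2i})$ by Euler's identity. This proves the limit.

The sum of $w(M)$ over the unipotent modules of rank $2k$ is the sum of the proportions of unipotent elements in $O^+_{2k}(R)$ and $O^-_{2k}(R)$. This is also unchanged by reduction modulo $\mm$. So the total mass is the same as for $R=F$, where it equals $1$ by \cite[Section 6]{FST}.
\end{proof}

\end{document}
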